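\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\St}{{\rm St}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\Ha}{H_{\rm a}}
\newcommand{\xa}{x_{\rm a}}
\newcommand{\tom}{\tilde\omega}

\begin{document}

\title[Spherical embeddings in characteristic $p$]
{Spherical embeddings in characteristic $p$\\ via a splitting of the function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Tange's theorem on rational resolutions, Frobenius
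splitting and cohomology vanishing for embeddings of spherical homogeneous spaces
in characteristic $p$, under the original hypotheses. We use one splitting of the
function field, which divides pole orders outside an affine variety by $p$. This
yields a single vanishing statement, valid for all embeddings and all proper
morphisms, whose proof needs neither a resolution nor a reduction to the projective
case.
\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of
characteristic $p>0$, and let $G/H$ be a spherical homogeneous space, where $H$ need
not be reduced. Under hypotheses (A1)--(A4) and (B1), recalled below, Tange
\cite[Thm.~2.1]{T2} proved that every embedding of $G/H$ has a rational resolution
by a toroidal embedding, is Frobenius split compatibly with its orbit closures, and
satisfies vanishing and restriction theorems for semi-ample line bundles. The aim
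of this note is to simplify the proof. Earlier cases are in \cite{Str}, \cite{Rit}
and \cite[Ch.~6]{BK} (groups), \cite{BI} (large $p$), \cite{DS} (wonderful symmetric
varieties) and \cite{T1} (spaces induced from groups). For special homogeneous spaces
more is known, namely $F$-regularity: see \cite{BT}, \cite{HT} (groups) and
\cite{BS} (symmetric spaces).

In \cite{T2} cohomology is killed by a splitting relative to an ample divisor. This
is done on smooth toroidal embeddings which are projective over an affine, with
different ample divisors for the vanishing and the restriction theorem. The results
are then carried to arbitrary embeddings through a resolution. Its rationality has
to be proved first, by means of Sumihiro's theorem, compactification of the morphism,
a spectral sequence and Kempf's lemma. The recent paper \cite{BS} also passes through
resolutions and projective embeddings.

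We use an affine variety in place of the ample divisor, and these steps disappear.
The splitting is viewed as an operator $\sigma$ on $k(G/H)$. It satisfies
$$v(\sigma f)\ge v(f)/p$$
for the valuation $v$ of any boundary divisor of any embedding, so it splits all
embeddings at once. The same inequality holds for the remaining prime divisors
outside a certain affine open set. Cohomology dies when we allow enough poles outside
that set, and a power of $\sigma$ removes the poles again. Hence the cohomology was
zero. The argument applies directly to singular and non-quasi-projective embeddings,
and it treats the structure sheaf and the ideal of an orbit closure together.

The anticanonical section defining $\sigma$ is the one used in \cite{T2}, following
\cite{Str} and \cite{Rit}. A splitting common to all embeddings is familiar for toric
varieties, see \cite{Pay}. Our vanishing argument is a variant of splitting along a
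divisor (\cite{RR}, \cite{Sm}), with a finiteness theorem in the role of Serre
vanishing, as in \cite{MK}. Treating all powers of a line bundle together goes back
at least to Brion's proof in characteristic $0$, see \cite[Thm.~2.3.5]{Per}.

Section~\ref{s.prelim} contains the hypotheses and the background. Its lemmas are
essentially known, and we prove them so that no result of \cite{T2} is assumed. The
new argument consists of Propositions~\ref{p.split} and~\ref{p.van} in
Section~\ref{s.main}. Tange's main theorem is deduced as Theorem~\ref{t.main}. His
other two principal results follow in Theorem~\ref{t.can} and Remark~\ref{r.final}.1.

\section{Preliminaries}\label{s.prelim}
Schemes are separated and of finite type over $k$. Closed subvarieties are reduced
but may be reducible, and $\mc I_Y$ is the ideal sheaf of $Y$. The valuation of a
prime divisor $D$ of a normal variety is written $v_D$. A line bundle is
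\emph{semi-ample} if it has a globally generated positive power. A \emph{rational
resolution} is a proper birational morphism $\varphi:\tilde X\to X$ with $\tilde X$
smooth, $\varphi_*\mc O_{\tilde X}=\mc O_X$ and
$R^i\varphi_*\mc O_{\tilde X}=R^i\varphi_*\omega_{\tilde X}=0$ for $i>0$.

\subsection{Frobenius splitting}
Let $X$ be a normal variety with function field $K$ and absolute Frobenius morphism
$F$. We regard $\mc O_X$ as a subsheaf of the constant sheaf $K$. Call an additive
map $\sigma:K\to K$ an \emph{operator} if $\sigma(g^pf)=g\,\sigma(f)$ for all $f,g$.
Then $\Hom(F_*\mc O_X,\mc O_X)$ consists of the operators which preserve $\mc O_X$.
Such an operator is a \emph{splitting} if $\sigma(1)=1$, and it is \emph{compatible}
with $Y$ if it preserves $\mc I_Y$.

By \cite[Lem.~1.3.6, Prop.~1.3.7]{BK}, the rational sections $s$ of $\omega^{1-p}$
correspond canonically to the operators $\sigma_s$. We have
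$\sigma_{gs}(f)=\sigma_s(gf)$, and $\sigma_s$ preserves the structure sheaf of a
smooth open set if and only if $s$ is regular there. On $\mb A^n$ the section
$(\partial_{z_1}\wedge\dots\wedge\partial_{z_n})^{p-1}$ corresponds to
$$\Tr:\ \prod_iz_i^{a_i}\mapsto\prod_iz_i^{(a_i+1)/p-1},$$
where a monomial with a non-integral exponent is read as $0$. We call $s$ a splitting
if $\sigma_s$ is one.

\begin{lem}\label{l.val}
If $s$ vanishes to order at least $p-1$ along a prime divisor $D$, then
$v_D(\sigma_sf)\ge v_D(f)/p$ for all $f\in K$.
\end{lem}
\begin{proof}
Let $t$ be a uniformiser at $D$ and write $s=t^{p-1}s'$. For $f\ne0$ put
$m=\lceil v_D(f)/p\rceil$ and write $t^{p-1}f=t^{pm}f'$. Then $s'$ and $f'$ are
regular along $D$, and $\sigma_s(f)=t^m\sigma_{s'}(f')$.
\end{proof}

\begin{lem}[Mehta--van der Kallen {\cite[Thm.~1.2]{MK}}]\label{l.MK}
Let $\varphi:\tilde X\to X$ be proper, with $\tilde X$ smooth and irreducible, and
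an isomorphism over an open set $X^\circ$. Assume that
$\tau\in H^0(\tilde X,\omega_{\tilde X}^{-1})$ vanishes outside
$\varphi^{-1}(X^\circ)$ and that $\tau^{p-1}$ is a splitting. Then
$R^i\varphi_*\omega_{\tilde X}=0$ for $i>0$.
\end{lem}
\begin{proof}
We may take $X$ affine. Let $J\subseteq k[X]$ be the ideal of $X\sm X^\circ$ and let
$\mc I\cong\omega_{\tilde X}$ be the ideal of the zero scheme of $\tau$. If locally
$\tau=g\tau_0$ with $\tau_0$ a generator, then
$\sigma_{\tau^{p-1}}(gf)=g\,\sigma_{\tau_0^{p-1}}(f)$. So the splitting preserves
$\mc I$, and the $p^r$-th power map is injective on $H^i(\tilde X,\mc I)$ for all $r$.
This module is killed by a power of $J$, and $\bigoplus_nH^i(\tilde X,J^n\mc I)$ is
finitely generated over $\bigoplus_nJ^n$ by \cite[III.3.3.2]{EGA}. Therefore
$H^i(\tilde X,J^n\mc I)\to H^i(\tilde X,\mc I)$ is zero for some $n$. For large $r$
we have $\mc I^{p^r}\subseteq J^n\mc I$, so the $p^r$-th power map factors through
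this zero map.
\end{proof}

\subsection{Spherical embeddings}
Let $x$ be the base point of $G/H$, let $B$ be a Borel subgroup with $Bx$ open, and
let $T\subseteq B$ be a maximal torus. An \emph{embedding} is a normal $G$-variety
$X$ with $G/H$ as a dense open orbit. A $B$-stable prime divisor of $X$ is a
\emph{boundary divisor} if it is $G$-stable, and a \emph{colour} otherwise. Let $X_0$
be the complement of the colours. As $Bx$ is affine, $X_0\cap G/H=Bx$. The embedding
is \emph{simple} if it has just one closed orbit, and \emph{toroidal} if no colour
contains an orbit, that is, if the translates of $X_0$ cover $X$. It is
\emph{wonderful} if it is smooth, complete, simple and toroidal.

Let $\Lambda$ be the lattice of $B$-semi-invariant rational functions with value $1$
at $x$. The $G$-invariant valuations form a finitely generated convex cone $\mc V$ in
$\Hom(\Lambda,\mb Q)$. We use the following parts of Luna--Vust theory, see
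\cite[Thms.~2.1, 3.1, 3.3, 4.1, 4.2, Cor.~5.3]{Kn}.

\smallskip
\begin{enumerate}[({L}1)]
\item An embedding has finitely many orbits and is covered by simple open
subembeddings, each of which has a cone in $\Hom(\Lambda,\mb Q)$. In this way toroidal
embeddings correspond bijectively to fans with support in $\mc V$. If $X$ is simple
and toroidal, then $X_0$ is affine and the cone of $X$ is spanned by the valuations of
its boundary divisors.
\item Let $X'$ be toroidal. It is complete if its fan has support $\mc V$. If each
cone of $X'$ lies in a cone of $X$, then the identity of $G/H$ extends to $X'\to X$.
This morphism is proper if the cones of $X'$ cover $C\cap\mc V$ for every cone $C$
of $X$. Any equivariant morphism from $G/H$ onto the open orbit of a wonderful
embedding extends to $X'$.
\end{enumerate}
\smallskip

Let $\Ha\supseteq H$ be a closed subgroup scheme of $G$, with base point
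$\xa\in G/\Ha$. From now on we assume the hypotheses of \cite{T2}:

\smallskip
\begin{enumerate}[({A}1)]
\item $\Ha=T_1H$, where $T_1\subseteq T$ is a closed subgroup scheme normalising $H$.
\item $G/\Ha$ has a wonderful embedding $\bX$ with the following local structure.
There is a parabolic $P\supseteq B$, with unipotent radical $N$ and Levi subgroup
$M\supseteq T$, such that the derived group of $M$ fixes the closure $\bZ$ of $T\xa$
in $\bX_0$ pointwise, and the action map $N\times\bZ\to\bX_0$ is an isomorphism.
\item $\omega_\bX^{-1}$ has a $B$-semi-invariant global section, of weight the sum of
the roots of $N$, with divisor $\sum_Da_DD+\sum_i\bX_i$. Here $D$ runs over the
colours, all $a_D>0$, and the $\bX_i$ are the boundary divisors.
\item $H$ acts by the same character on the top exterior powers of $T_x(G/H)$ and
$T_{\xa}(G/\Ha)$.
\end{enumerate}
\smallskip

Put $\tom=\omega_\bX(\sum_i\bX_i)$ and let $\bY$ be the closed orbit of $\bX$. Let
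$B^-$ and $P^-$ be the opposites of $B$ and $P$ relative to $T$. We write $\pi$ for
the map $G/H\to G/\Ha$ and for its extension $X\to\bX$ to any toroidal embedding.
The orbits $A=Tx$ and $A_{\rm a}=T\xa$ are quotient tori of $T$.

\begin{lem}[{cf.\ \cite[Prop.~6.2.3]{BK}, \cite[Lem.~1.2]{T2}}]\label{l.chart}\
\begin{enumerate}[{\rm(i)}]
\item $\tom^{-1}$ is ample.
\item $\bZ\cong\mb A^l$ as a toric variety, $\bY\cap\bX_0=N\times\{0\}$, and
$\bY\cong G/P^-$.
\item $\Lambda$ is the character group of $A$. If $X$ is a toroidal embedding of
$G/H$, then $\pi^{-1}(\bX_0)=X_0\cong N\times Z$, where $Z$ is the toric variety of
$A$ with the same fan as $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). By (A3), $\bX_0$ is the nonvanishing locus of a section of $\tom^{-1}$. So are
its translates, which are affine and cover $\bX$.

(ii). Let $z\in\bY$ be fixed by $B^-$. Then $Bz$ is dense in $\bY$, so $z\in\bX_0$.
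Being $T$-fixed, $z$ lies in $\bZ$. A smooth affine toric variety with a fixed point
is an affine space with that point as origin. Since $M$ fixes $z$, we have
$Bz=N\times\{0\}$. This is closed in $\bX_0$, so it equals $\bY\cap\bX_0$. The orbit
map $G/P^-\to\bY$ of $z$ is an isomorphism on the big cell, hence everywhere.

(iii). We have $B\xa=N\times A_{\rm a}$ by (A2). By (A1) the inverse images of $B\xa$
and $A_{\rm a}$ in $G/H$ are $Bx$ and $A$. The set $\pi^{-1}(\bX\sm\bX_0)$ is the
support of a Cartier divisor, contains no orbit, and meets $G/H$ in the complement of
$Bx$. So it is the union of the colours. The $N$-equivariant map $X_0\to\bX_0\to N$
now gives $X_0\cong N\times Z$, where $Z$ is the fibre over $1$. Thus $Z$ is a normal
$T$-variety with open orbit $A$.

Elements of $\Lambda$ are $N$-invariant $T$-eigenfunctions, so they are characters of
$A$. Conversely, a character of $A$ is a unit on $Bx=N\times A$, hence constant on the
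orbits of the unipotent radical of $B$, and so it lies in $\Lambda$. Finally let $X$ be
simple with cone $C$. Then $Z$ is affine, and $\chi\in\Lambda$ is regular on $Z$ if
and only if it has no pole along a boundary divisor of $X$, that is, $\chi\in C^\vee$.
So $Z$ has cone $C$. The general case follows by gluing.
\end{proof}

Let $\partial_N$ be the wedge product of the partial derivatives for root coordinates
on $N$. For a basis $t_1,\dots,t_d$ of $\Lambda$ put
$$\theta=\partial_N\wedge t_1\partial_{t_1}\wedge\dots\wedge t_d\partial_{t_d}.$$
This generates $\omega^{-1}$ on $N\times A$, and up to sign it is independent of the
basis. Define $\theta_{\rm a}$ on $N\times A_{\rm a}$ in the same way. By
Lemma~\ref{l.chart}(ii), $\theta_{\rm a}$ generates $\tom^{-1}$ on $\bX_0$, and $\bY$
is the transversal intersection of the $\bX_i$. The adjunction isomorphism
$\tom^{-1}|_\bY\cong\omega_\bY^{-1}$ sends $\theta_{\rm a}$ to $\pm\partial_N$.

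A linearised line bundle on $G/H$ is determined by the character of $H$ on its fibre
at $x$. So (A4) gives an equivariant isomorphism
$\pi^*\omega_{G/\Ha}\cong\omega_{G/H}$. The sections $\pi^*\theta_{\rm a}$ and
$\theta$ are semi-invariant of the same weight under $NT$, which is transitive on $Bx$.
We may therefore scale the isomorphism so that they agree. Every
$s\in H^0(\bX,\tom^{-m})$ then gives a section $\pi^*s\in H^0(G/H,\omega^{-m})$, and
\begin{equation}\label{e.pull}
s=h\,\theta_{\rm a}^m,\qquad\pi^*s=(h\circ\pi)\,\theta^m\qquad
\text{for some }h\in k[\bX_0].
\end{equation}

\section{Frobenius splittings and rational resolutions}\label{s.main}
The two further hypotheses of \cite{T2} are the following. Each is assumed only where
stated.

\smallskip
\begin{enumerate}[({B}1)]
\item Every global section of $\omega_\bY^{-1}$ lifts to $H^0(\bX,\tom^{-1})$.
\item Every global section of $\omega_\bY^{1-p}$ lifts to $H^0(\bX,\tom^{1-p})$, and
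the $G$-module $H^0(\bX,\mc I_\bY\ot\tom^{1-p})$ has a good filtration.
\end{enumerate}
\smallskip

Embeddings are now embeddings of $G/H$. If $D$ is a boundary divisor of an embedding,
let $X_D$ be the union of $G/H$ and the open orbit of $D$. It is a simple toroidal
embedding whose cone is a ray. We will twice use the following observation.

\smallskip
\noindent$(*)$ \emph{If $Y\ne X$ is an irreducible closed $G$-stable subvariety of an
embedding $X$, then some embedding over $X$ has a boundary divisor $D$ which maps
onto $Y$.}
\smallskip

\noindent Indeed, take a suitable component of the exceptional divisor in the
normalised blow-up of $Y$.

\begin{prop}\label{p.split}
Let $s\in H^0(\bX,\tom^{1-p})$, let $\sigma$ be the operator on $k(G/H)$ given by
$\pi^*s$, and let $X$ be any embedding.
\begin{enumerate}[{\rm(i)}]
\item $\pi^*s$ vanishes to order at least $p-1$ along each boundary divisor of $X$.
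\item $\sigma$ preserves $\mc O_X$, and $\mc I_Y$ for every closed $G$-stable
$Y\subseteq X$.
\item If $s|_\bY$ is a splitting of $\bY$, then $\sigma(1)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
(i). Let $D$ be a boundary divisor. By Lemma~\ref{l.chart}(iii) we have
$(X_D)_0=N\times\mb A^1\times\mb G_m^{d-1}$, with $D$ given by $t_1=0$ for a suitable
basis of $\Lambda$. On this chart the function $h\circ\pi$ in \eqref{e.pull} is regular
and $\theta$ vanishes along $D$.

(ii). By (i), $\pi^*s$ is regular along every prime divisor of $X$. Since $X$ is
normal, $\sigma$ preserves $\mc O_X$. For the second claim we may assume that $Y\ne X$
is irreducible. Take $D$ as in $(*)$. On an open set meeting $Y$, a regular function
$f$ lies in $\mc I_Y$ if and only if $v_D(f)>0$. By (i) and Lemma~\ref{l.val} this
condition is preserved by $\sigma$.

(iii). By (ii) applied to a complete embedding, $\sigma(1)$ is a constant. In
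\eqref{e.pull} write $h=\sum_\chi h_\chi\chi$, where $h_\chi\in k[N]$ and $\chi$ runs
over the monomials on $\bZ=\mb A^l$. These are distinct elements of $\Lambda$, since
$A\to A_{\rm a}$ is surjective. The formula for $\Tr$ gives
$$\sigma(1)=\sum_\chi\Tr(h_\chi)\,\chi^{1/p},$$
summed over the $\chi$ which are $p$-th powers in $\Lambda$. As this is constant, it
equals $\Tr(h_1)$. But $s|_\bY=h_1\partial_N^{p-1}$ on $N$, so $\Tr(h_1)=1$.
\end{proof}

Assume (B1). We choose $s$ as in \cite{T2}. The flag variety $\bY$ is split, and the
products of $p-1$ global sections of $\omega_\bY^{-1}$ span
$H^0(\bY,\omega_\bY^{1-p})$, see \cite[Thms.~2.2.5, 3.1.2(c)]{BK}. Since $(p-1)!\ne0$
in $k$, the $(p-1)$-th powers span as well. So the operator of some $(p-1)$-th power
sends $1$ to a nonzero constant, which we can scale to be $1$. By (B1) we obtain
$s_1\in H^0(\bX,\tom^{-1})$ such that $s_1^{p-1}|_\bY$ is a splitting. Put
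$$\tau=\pi^*s_1,\qquad\sigma=\sigma_{\tau^{p-1}},\qquad\bU=\{s_1\ne0\}\subseteq\bX.$$
By Proposition~\ref{p.split}, $\sigma$ splits every embedding and $\tau$ vanishes along
every boundary divisor. The open set $\bU$ is affine by Lemma~\ref{l.chart}(i). It meets
$\bY$, and hence every orbit of $\bX$.

\begin{prop}\label{p.van}
Assume {\rm(B1)}. Let $X$ be an embedding, $\varphi:X\to S$ a proper morphism to a
scheme, and $\mc L$ a semi-ample line bundle on $X$. Let $Y\subseteq X$ be closed and
$G$-stable. Suppose that $Y$ is empty or irreducible, or that $X$ is simple and toroidal.
Then
$$R^i\varphi_*(\mc I_Y\ot\mc L)=0\qquad\text{for all }i>0.$$
\end{prop}
\begin{proof}
We may assume $Y\ne X$. Let $V\subseteq S$ be affine open and put $W=\varphi^{-1}(V)$.
We have to show that $H^i(W,\mc I_Y\ot\mc L)=0$.

\emph{Step 1: an acyclic sheaf containing $\mc I_Y$.}
There is a simple toroidal embedding $X'$ over $X$ with a closed $G$-stable subset $Y'$
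whose image is dense in $Y$. Take $X'=G/H$ if $Y$ is empty, $X'=X_D$ with $D$ as in
$(*)$ if $Y$ is irreducible, and $X'=X$ in the last case. The morphism $\pi:X'\to\bX$
is affine, because $\pi^{-1}(g\bX_0)=gX'_0$ for $g\in G$. So
$U=\pi^{-1}(\bU)\subseteq X'$ is affine. It meets every orbit, so $Y'\cap U$ is dense
in $Y'$. Let $j:U\to X$ be the natural map and put
$$\mc Q=j_*(\mc I_{Y'}|_U).$$
This is a quasi-coherent subsheaf of the constant sheaf $k(G/H)$, and
$\mc Q\cap\mc O_X=\mc I_Y$. It is preserved by $\sigma$, by
Proposition~\ref{p.split}(ii) for $X'$. The morphisms $j$ and $\varphi j$ are affine,
since $U$ is. Hence, with $\mc R=\bigoplus_{n\ge0}\mc L^n$, we have
$H^i(W,\mc Q\ot\mc R)=0$.

\emph{Step 2: a coherent subsheaf suffices.}
Choose sections $e_1,\dots,e_c$ generating a positive power of $\mc L$. Multiplication
by them makes $\mc I_Y\ot\mc R$ a coherent sheaf on $W\times\mb A^c$, which is proper
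over $V\times\mb A^c$. So $H^i(W,\mc I_Y\ot\mc R)$ is a finitely generated
$k[V\times\mb A^c]$-module. Now $\mc Q|_W$ is the directed union of its coherent
subsheaves, and cohomology commutes with direct limits. By Step~1 there is therefore
a coherent $\mc F$ with $\mc I_Y|_W\subseteq\mc F\subseteq\mc Q|_W$ in whose cohomology
all the generators die. Thus
\begin{equation}\label{e.zero}
H^i(W,\mc I_Y\ot\mc L^n)\to H^i(W,\mc F\ot\mc L^n)\quad\text{is zero for all }n\ge0.
\end{equation}

\emph{Step 3: removing the poles.}
Local sections of $\mc F$ are regular on $U\cap G/H$, the nonvanishing locus of $\tau$
in $G/H$. So they have poles only along prime divisors on which $\tau$ vanishes. Since
$\mc F$ is coherent, there is an $r$ such that all these poles have order less than
$q=p^r$. By Lemma~\ref{l.val}, applying $\sigma^r$ leaves poles of order less than $1$,
that is, none. So $\sigma^r$ maps $\mc F$ into $\mc Q\cap\mc O_X=\mc I_Y$. On $W$ we
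obtain $\mc O_W$-linear maps
$$\mc I_Y\xrightarrow{\,f\mapsto f^q\,}F^r_*\mc I_Y\longrightarrow F^r_*\mc F
\xrightarrow{\ \sigma^r\ }\mc I_Y$$
whose composite is the identity. Tensor with $\mc L$ and apply $H^i(W,-)$. By the
projection formula the middle map becomes \eqref{e.zero} with $n=q$. So the identity of
$H^i(W,\mc I_Y\ot\mc L)$ is zero.
\end{proof}

\begin{thm}[{\cite[Thm.~2.1]{T2}}]\label{t.main}
Assume {\rm(B1)}. The following hold for every embedding $X$.
\begin{enumerate}[{\rm(i)}]
\item There is a projective $G$-equivariant rational resolution $\varphi:\tilde X\to X$
with $\tilde X$ toroidal and quasi-projective.
\item $X$ has a splitting compatible with every closed $G$-stable subvariety.
\item Let $X$ be proper over an affine and let $\mc L$ be a semi-ample line bundle on
$X$. Then $H^i(X,\mc L)=0$ for $i>0$, and $H^0(X,\mc L)\to H^0(Y,\mc L)$ is surjective
for every irreducible closed $G$-stable subvariety $Y$.
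\item $R^i\varphi_*\mc O_X=0$ for $i>0$ and every proper morphism $\varphi$ from $X$ to
a scheme.
\end{enumerate}
\end{thm}
\begin{proof}
Part (ii) is Proposition~\ref{p.split} with $s=s_1^{p-1}$. Part (iv) and the vanishing in
(iii) are Proposition~\ref{p.van} with $Y=\emptyset$. The same proposition gives
$H^1(X,\mc I_Y\ot\mc L)=0$ for irreducible $Y$, and hence the surjectivity in (iii).

For (i) we use the usual toric construction, cf.\ \cite[Prop.~6.2.5]{BK}. Take finitely
many linear forms $\ell_\nu$ on $\Hom(\Lambda,\mb Q)$ which span the dual space and
include defining inequalities for $C\cap\mc V$, for all cones $C$ of $X$. Their kernels
cut out a complete fan. It is projective, because $\sum_\nu|\ell_\nu|$ is strictly convex
on it. Refine it to a smooth projective fan \cite[Ch.~I, Thm.~11]{KKMS}, and keep the
cones which lie in some $C\cap\mc V$. By (L1) and (L2) they define a toroidal embedding
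$\tilde X$ with a proper equivariant birational morphism $\varphi:\tilde X\to X$.

By Lemma~\ref{l.chart}(iii), $\tilde X_0=N\times Z$ with $Z$ smooth and quasi-projective.
So $\tilde X$ is smooth, and $\tilde X\sm G/H$ is the union of the boundary divisors,
which correspond to those of $Z$. An ample $T$-stable divisor on $Z$ thus gives a
$G$-stable divisor on $\tilde X$. It is ample on $\pi^{-1}(\bX_0)$ and on its translates,
so it is $\pi$-ample. As $\bX$ is projective, $\tilde X$ is quasi-projective, and
therefore $\varphi$ is projective \cite[II.4.6.13, II.5.5.3]{EGA}.

Finally, $\varphi_*\mc O_{\tilde X}=\mc O_X$ because $X$ is normal. For $i>0$ we have
$R^i\varphi_*\mc O_{\tilde X}=0$ by (iv) for $\tilde X$, and
$R^i\varphi_*\omega_{\tilde X}=0$ by Lemma~\ref{l.MK} applied to $\tau$ and $X^\circ=G/H$.
\end{proof}

A splitting is \emph{$B$-canonical} if it is fixed by $T$ and annihilated by the divided
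powers $e_\alpha^{(n)}$ for all simple roots $\alpha$ and all $n\ge p$. In the next proof
the choice of $s$ is Tange's. Proposition~\ref{p.split} replaces the passage through a
resolution and its completion.

\begin{thm}[{\cite[Thm.~2.2]{T2}}]\label{t.can}
Assume {\rm(B2)}. Then every embedding $X$ has a $B$-canonical splitting compatible with
every closed $G$-stable subvariety.
\end{thm}
\begin{proof}
After passing to a central cover of $G$ we have the Steinberg module $\St$, with lowest
and highest weight vectors $v_-$ and $v_+$. The vector $w=v_-\ot v_+$ is $T$-fixed and is
annihilated by the above $e_\alpha^{(n)}$. By \cite[Lem.~4.1.6, Thm.~4.1.15]{BK} some
$G$-homomorphism $\St\ot\St\to H^0(\bY,\omega_\bY^{1-p})$ sends $w$ to a splitting. The
module $\St\ot\St$ has a Weyl filtration, so ${\rm Ext}^1_G(\St\ot\St,-)$ vanishes on
modules with a good filtration \cite[II.4.13, II.4.21]{Jan}. By (B2) the homomorphism
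therefore lifts to $H^0(\bX,\tom^{1-p})$. Compose the lift with the $G$-homomorphism
$$H^0(\bX,\tom^{1-p})\to\Hom(F_*\mc O_X,\mc O_X),\qquad s\mapsto\sigma_{\pi^*s},$$
given by Proposition~\ref{p.split}. By that proposition the image of $w$ is a splitting
with the required compatibility, and it inherits the two properties of $w$.
\end{proof}

\begin{rems}\label{r.final}
1.\ We also recover \cite[Prop.~2.1]{T2}. Assume (B1). Every smooth embedding is split by
the $(p-1)$-th power $\tau^{p-1}$, compatibly with all closed $G$-stable subvarieties. If
$X$ is proper over an affine and $\mc L$, $Y$ are as in Proposition~\ref{p.van}, then the
long exact sequence shows that $H^0(X,\mc L)\to H^0(Y,\mc L)$ is surjective and that
$H^i(Y,\mc L)=0$ for $i>0$. For irreducible $Y$ the embedding need not be smooth or
toroidal. Some condition on $Y$ is needed, and should be understood in
\cite[Prop.~2.1(ii)(a)]{T2}: for $G=\Ha=\mb G_m^2$, $H=1$ and $X=\mb P^2$, the union $Y$
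of the coordinate lines has $H^1(Y,\mc O_Y)=k$.\\
2.\ In \cite[Rem.~2.1]{T2} normality of the orbit closures is derived from (B2). It
already follows from (B1). Let $Y\subseteq X$ be an orbit closure, let $\varphi$ be as in
Theorem~\ref{t.main}(i), and let $\tilde Y\subseteq\tilde X$ be an orbit closure mapping
onto $Y$. It is smooth by Lemma~\ref{l.chart}(iii). Since
$R^1\varphi_*\mc I_{\tilde Y}=0$, the map $\mc O_X\to\varphi_*\mc O_{\tilde Y}$ is
surjective. So $\mc O_Y=\varphi_*\mc O_{\tilde Y}$, and $Y$ is normal.
\end{rems}

\begin{thebibliography}{KKMS}
\bibitem[BS]{BS} H.~Bao and J.~Song, \emph{Double Bruhat cells in symmetric spaces},
arXiv:2610.16362.
\bibitem[BI]{BI} M.~Brion and S.~P.~Inamdar, \emph{Frobenius splitting of spherical
varieties}, Proc. Sympos. Pure Math. \textbf{56}, Part 1 (1994), 207--218.
\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and
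representation theory}, Progr. Math. 231, Birkh\"auser, 2005.
\bibitem[BT]{BT} M.~Brion and J.~F.~Thomsen, \emph{$F$-regularity of large Schubert
varieties}, Amer. J. Math. \textbf{128} (2006), 949--962.
\bibitem[DS]{DS} C.~De~Concini and T.~A.~Springer, \emph{Compactification of symmetric
varieties}, Transform. Groups \textbf{4} (1999), 273--300.
\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II,
III}, Publ. Math. IH\'ES \textbf{8}, \textbf{11} (1961).
\bibitem[HT]{HT} X.~He and J.~F.~Thomsen, \emph{Geometry of $B\times B$-orbit closures in
equivariant embeddings}, Adv. Math. \textbf{216} (2007), 626--646.
\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed.,
Amer. Math. Soc., 2003.
\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal
embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
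\bibitem[Kn]{Kn} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proc.
Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.
\bibitem[MK]{MK} V.~B.~Mehta and W.~van der Kallen, \emph{On a Grauert--Riemenschneider
vanishing theorem for Frobenius split varieties in characteristic $p$}, Invent. Math.
\textbf{108} (1992), 11--13.
\bibitem[Pay]{Pay} S.~Payne, \emph{Frobenius splittings of toric varieties}, Algebra
Number Theory \textbf{3} (2009), 107--119.
\bibitem[Per]{Per} N.~Perrin, \emph{On the geometry of spherical varieties}, Transform.
Groups \textbf{19} (2014), 171--223.
\bibitem[RR]{RR} S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag
varieties and Schubert varieties}, Invent. Math. \textbf{79} (1985), 217--224.
\bibitem[Rit]{Rit} A.~Rittatore, \emph{Reductive embeddings are Cohen--Macaulay}, Proc.
Amer. Math. Soc. \textbf{131} (2003), 675--684.
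\bibitem[Sm]{Sm} K.~E.~Smith, \emph{Globally $F$-regular varieties: applications to
vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000),
553--572.
\bibitem[Str]{Str} E.~Strickland, \emph{A vanishing theorem for group compactifications},
Math. Ann. \textbf{277} (1987), 165--171.
\bibitem[T1]{T1} R.~Tange, \emph{On embeddings of certain spherical homogeneous spaces in
prime characteristic}, Transform. Groups \textbf{17} (2012), 861--888.
\bibitem[T2]{T2} R.~Tange, \emph{Embeddings of spherical homogeneous spaces in
characteristic $p$}, Math. Z. \textbf{288} (2018), 491--508; arXiv:1603.04705.
\end{thebibliography}

\end{document}
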